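\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}

\title{Runs of vexillary involutions and walks on the half-line:\\ a short proof of Castronuovo's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Castronuovo's generating function for
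vexillary involutions according to descents, peaks, initial and final fixed
points, and first and last runs. Deleting the cycles that join the first run to
the last one gives a telescoping recurrence. This recurrence reduces the problem
to walks on a half-line, which are counted by factoring a quadratic. Neither
essential sets nor computer algebra are needed. The reduction holds for arbitrary
weights on the runs, so it also shows that the multiset of lengths of the
increasing runs of $2143$-avoiding involutions is distributed as that of the
decreasing runs of $3412$-avoiding involutions.
\end{abstract}

\section{Introduction}

\subsection{Background}

Permutations avoiding $2143$ are called \emph{vexillary}; they originate in the
work of Lascoux and Sch\"utzenberger on Schubert polynomials \cite{LS}. By means of
generating trees, Guibert, Pergola and Pinzani \cite{GPP} showed that the number of
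vexillary involutions of length $n$ is the $n$-th Motzkin number.

Castronuovo \cite[Theorem~2.6]{Ca} recently refined this count by six statistics.
The proof in \cite{Ca}, which is the only one we know of, has three stages. First,
the characterization of the ranked essential sets of vexillary permutations, due to
Fulton \cite{Fu} and to Eriksson and Linusson \cite{EL}, turns vexillary involutions
into labeled walks in the quarter plane. Next, each statistic is located in the
essential set, and the labels are summed out by a case analysis. Finally, a product
formula for the resulting two-dimensional model is exhibited and verified by
computer algebra.

\subsection{Our contribution}

We prove the same formula, with all its variables, directly from the definition of
pattern avoidance. The proof uses no external result and every computation is done
by hand. It rests on two observations.
\begin{itemize}
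\item A vexillary involution other than the identity has a cycle joining its first
run to its last run, and the cycles of this kind are consecutive. Deleting them
gives the recurrence \eqref{eq:rec}.
\item The summand of \eqref{eq:rec} is a single difference, which can be split by
changing one coordinate at a time. This replaces the quarter plane by a half-line.
\end{itemize}
Both steps work with an arbitrary weight for each run length. We thus obtain a more
general statement (Theorem~\ref{thm:walks}) and a finer equidistribution with
$3412$-avoiding involutions (Corollary~\ref{cor:3412}); we have not found either of
them in the literature.

Some ingredients are not ours. The deletion in Lemma~\ref{lem:insert} corresponds
to one step of the labeled walks of \cite[Section~4]{Ca}. The parameters
$u,\alpha,\beta$, the inequality $u<\alpha+\beta$ and the run weights \eqref{eq:chi}
all appear there; what we add at this point is a direct derivation on the
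involution itself. The recursive generation of vexillary involutions goes back to
\cite{GPP}. Our count of half-line walks is an instance of the classical
Wiener--Hopf factorization; see \cite[Chapter~IV]{Sp} and, for formal series,
\cite{Ge}. The results of \cite{Ca} on the patterns $3214$ and $1243$ are a
separate matter and are not discussed here.

\subsection{Outline}
Notation and statements are collected in Section~\ref{sec:prel}. The recurrence is
derived in Section~\ref{sec:outer} and reduced to one dimension in
Section~\ref{sec:reduce}. Section~\ref{sec:solve} completes the proof of the
formula. Section~\ref{sec:3412}, which that proof does not use, treats
$3412$-avoiding involutions.

\section{Preliminaries and statement of the main results}\label{sec:prel}

\subsection{Preliminaries and notation}

Let $I_n(\rho)$ be the set of involutions of $\{1,\dots,n\}$ with no subsequence
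order-isomorphic to $\rho$, let $\id_n$ be the identity, and put
\[
\cV=\bigcup_{n\ge1}\bigl(I_n(2143)\setminus\{\id_n\}\bigr).
\]
The symbol $[\mathcal P]$ stands for $1$ if the statement $\mathcal P$ is true and
for $0$ if it is false.

The \emph{runs} of a permutation are the maximal increasing factors of its one-line
notation. Every $\sigma\in\cV$ has at least two runs. We write $f(\sigma)$ and
$\ell(\sigma)$ for the lengths of the first and of the last one, and we call the
remaining runs \emph{inner}. The number $\des\sigma$ of descents is the number of
runs other than the last, and the number $\pk\sigma$ of peaks is the number of these
runs having length at least $2$. Let $a(\sigma)$ and $b(\sigma)$ be the lengths of the
longest prefix and of the longest suffix of $\sigma$ made of fixed points. As in
\cite{Ca}, put
\[
r(\sigma)=f(\sigma)-a(\sigma)\ge1,\qquad \bar r(\sigma)=\ell(\sigma)-b(\sigma)\ge1 .
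\]

Let $A$ be a commutative ring and $R=A[[x]]$. We fix \emph{run weights}
$\chi_k\in x^kR$, $k\ge0$, with $\chi_0=1$. If the inner runs of $\sigma\in\cV$ have
lengths $k_1,\dots,k_s$, the \emph{weight} of $\sigma$ is
$\wt(\sigma)=\chi_{k_1}\cdots\chi_{k_s}$.

\begin{ex}
The runs of $\sigma=146253\in\cV$ are $146$, $25$ and $3$. Here
$\des\sigma=\pk\sigma=2$, $(a,r,b,\bar r)=(1,2,0,1)$ and $\wt(\sigma)=\chi_2$.
\end{ex}

A \emph{walk} from $i$ to $j$ is a sequence $i=h_0,h_1,\dots,h_s=j$ of positive
integers, with $s\ge0$. Its weight is $p(h_1-h_0)\cdots p(h_s-h_{s-1})$, where
\[
p(\delta)=\sum_{k>|\delta|}\chi_k\ \in\ x^{|\delta|+1}R .
\]
Let $G(i,j)\in R$ be the total weight of the walks from $i$ to $j$. Reversing walks
gives $G(i,j)=G(j,i)$, and removing the first step gives
\begin{equation}\label{eq:first}
G(i,j)=[i=j]+\sum_{h\ge1}p(i-h)\,G(h,j)\qquad(i,j\ge1).
\end{equation}
Since $x$ divides every $p(\delta)$, this system has no other solution in $R$.

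Finally, put
\[
q_\omega=1-t(1-\omega)x,\qquad B_\omega=1+x^2-tx-t\omega x^2-t(1-\omega)x^3,
\]
and let $\theta_\omega$ be the unique series in $x\,\Q[t,\omega][[x]]$ satisfying
\begin{equation}\label{eq:theta}
B_\omega\,\theta_\omega=x\,q_\omega\,(1+\theta_\omega^2).
\end{equation}

\subsection{Results}

Our goal is the following formula.

\begin{thm}[Castronuovo {\cite[Theorem~2.6]{Ca}}]\label{thm:main}
\begin{multline*}
\sum_{n\ge1}\ \sum_{\sigma\in I_n(2143)\setminus\{\id_n\}}
t^{\des\sigma}\omega^{\pk\sigma}v^{a(\sigma)}w^{r(\sigma)}\bar v^{\,b(\sigma)}\bar w^{\,\bar r(\sigma)}x^n\\
=\frac{t\,x\,\theta_\omega\,w\bar w\,(1-\bar w x^2)}{q_\omega\,(1-x\bar v)(1-x\bar w\theta_\omega)}
\Bigl(1-\omega+\frac{\omega\,(1-wx^2)}{(1-xv)(1-xw\theta_\omega)(1-w\bar w x^2)}\Bigr).
\end{multline*}
\end{thm}

We deduce it from a statement valid for every choice of the run weights.

\begin{thm}\label{thm:walks}
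Let $a,b\ge0$ and $i,j\ge1$. The involutions $\sigma\in\cV$ with $a(\sigma)=a$,
$r(\sigma)=i$, $b(\sigma)=b$ and $\bar r(\sigma)=j$ have total weight $G(i,j)$.
\end{thm}

\begin{cor}\label{cor:3412}
Let $n\ge1$. The triple formed by the length of the first run, the length of the
last run and the multiset of all run lengths has the same distribution for the
increasing runs on $I_n(2143)$ as for the decreasing runs on $I_n(3412)$.
\end{cor}

\section{The outer cycles of a vexillary involution}\label{sec:outer}

\subsection{Deletion and insertion}

A $2$-cycle of $\sigma\in\cV$ is \emph{outer} if it exchanges a position of the first
run with a position of the last run. Let $u(\sigma)$ be the number of outer cycles.

\begin{lem}\label{lem:outer}
Let $\sigma\in\cV$ have first descent $f$ and last descent $d$, and let $u=u(\sigma)$.
Then $u\ge1$, and the outer cycles of $\sigma$ are $(f-u+k,\ d+k)$ for $1\le k\le u$.
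\end{lem}

\begin{proof}
Suppose that $u=0$. Then $\sigma(1),\dots,\sigma(f)$ are at most $d$, and so is
$\sigma(f+1)<\sigma(f)$. Hence the value $d+1$ lies to the right of position $f+1$.
Since $d$ is a descent of $\sigma^{-1}=\sigma$, the value $d$ lies further to the
right. Thus $\sigma(f),\sigma(f+1),d+1,d$ is an occurrence of $2143$, a
contradiction.

As runs increase, the entries of the first run exceeding $d$ are its last $u$
entries, and the entries of the last run not exceeding $f$ are its first $u$
entries. So $\sigma$ maps $\{f-u+1,\dots,f\}$ increasingly onto $\{d+1,\dots,d+u\}$.
\end{proof}

Fix $i,j\ge0$ and $u\ge1$. Let $\tau$ be a vexillary involution of length $m\ge i+j$,
possibly empty, whose first $i$ entries increase and whose last $j$ entries increase.
Let $\widehat\tau$ be the permutation order-isomorphic to the word
\begin{equation}\label{eq:word}
\tau(1)\cdots\tau(i)\ \ X\ \ \tau(i+1)\cdots\tau(m-j)\ \ Y\ \ \tau(m-j+1)\cdots\tau(m),
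\end{equation}
where $X$ and $Y$ are increasing words of $u$ real numbers, taken from the open
intervals $(m-j+\frac12,\,m-j+1)$ and $(i,\,i+\frac12)$ respectively. In other
words, $\widehat\tau$ is the involution made of the new cycles $(i+k,\ m-j+u+k)$,
$1\le k\le u$, and of a copy of $\tau$ on the remaining positions.

If $\tau\ne\id_m$, we define $\alpha,\beta\ge0$ by $f(\tau)=i+\alpha$ and
$\ell(\tau)=j+\beta$. We call $\tau$ \emph{admissible} if $\tau=\id_m$ or
$u(\tau)<\alpha+\beta$. This condition depends on $i$ and $j$, but not on the number
$u$ of inserted cycles.

\begin{lem}\label{lem:insert}
The map $\tau\mapsto\widehat\tau$ is a bijection from the admissible involutions onto
the set of $\sigma\in\cV$ with $f(\sigma)=i+u$, $\ell(\sigma)=j+u$ and $u(\sigma)=u$.
For admissible $\tau$ we have $\wt(\widehat\tau)=\chi_{m-i-j}$ if $\tau=\id_m$, and
$\wt(\widehat\tau)=\chi_\alpha\chi_\beta\wt(\tau)$ otherwise.
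\end{lem}

\begin{proof}
\emph{First and last run.} We claim that $\tau$ is admissible if and only if
\begin{equation}\label{eq:exact}
f(\widehat\tau)=i+u\qquad\text{and}\qquad\ell(\widehat\tau)=j+u .
\end{equation}
If $\tau=\id_m$, then \eqref{eq:exact} is clear from \eqref{eq:word}. Let
$\tau\neq\id_m$ and $u'=u(\tau)\ge1$. The last descent of $\tau$ is $m-j-\beta$. So, by
Lemma~\ref{lem:outer}, among the $i+\alpha$ entries of the first run of $\tau$, those
exceeding $m-j$ are the last $\max(u'-\beta,0)$. Hence \eqref{eq:word} increases up
to the end of $X$ if and only if $u'-\beta\le\alpha$.

Assume this inequality. Then $m\ge i+j+\alpha+\beta>i+j$, so $X$ is followed by
$\tau(i+1)$, and the first run stops at the end of $X$ if and only if
$\tau(i+1)\le m-j$. For $\alpha\ge1$ this means $u'-\beta<\alpha$. For $\alpha=0$ it
always holds, because $\tau(i+1)<\tau(i)\le m-j$. Thus the first equality in
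\eqref{eq:exact} is equivalent to $u'\le\alpha+\beta-[\alpha\ge1]$. By the
reverse-complement symmetry, the second is equivalent to
$u'\le\alpha+\beta-[\beta\ge1]$. Since $u'\ge1$, both hold if and only if
$u'<\alpha+\beta$, as claimed.

\emph{Avoidance.} Let $\tau$ be admissible, and consider an entry of $\widehat\tau$
coming from $X$. It lies in the first run, so the entries to its left increase, and
it cannot be the $4$ or the $3$ of an occurrence of $2143$. Its value is a position
of the last run and $\widehat\tau$ is an involution, so the entries larger than it
appear in increasing order, and it cannot be the $2$ or the $1$. Taking inverses
preserves $2143$ and exchanges $X$ with $Y$, so no occurrence uses $Y$ either. As
$\tau$ avoids $2143$, we get $\widehat\tau\in\cV$.

\emph{Bijectivity.} For admissible $\tau$, the $u$ new cycles are outer by
\eqref{eq:exact}. There are no others, since the entries preceding $X$ are smaller
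than $\widehat\tau(i+1)$, which is the first position of the last run. Conversely, let
$\sigma$ be as in the statement. By Lemma~\ref{lem:outer}, $\sigma=\widehat\tau$ for a
unique $\tau$, obtained by deleting the outer cycles. This $\tau$ is vexillary, being a
pattern of $\sigma$, and it is admissible because \eqref{eq:exact} holds.

\emph{Weights.} By \eqref{eq:exact}, the inner runs of $\widehat\tau$ correspond to the
runs of the word $\tau(i+1)\cdots\tau(m-j)$. If $\tau=\id_m$, this word is increasing.
Otherwise it consists of $\alpha$ entries of the first run of $\tau$, the inner runs
of $\tau$, and $\beta$ entries of its last run. Empty pieces contribute $\chi_0=1$.
\end{proof}

\begin{ex}
Let $\tau=35\,|\,14\,|\,2$, where bars separate runs, so that $u(\tau)=1$. Take $u=2$.
For $(i,j)=(1,0)$ we have $\alpha=\beta=1$, so $\tau$ is admissible, and
$\widehat\tau=589\,|\,7\,|\,16\,|\,4\,|\,23$ has weight $\chi_1\chi_2\chi_1$. For
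$(i,j)=(1,1)$ we have $\alpha+\beta=1$, so $\tau$ is not admissible. Indeed the first
run of $\widehat\tau=5789\,|\,16\,|\,234$ is longer than $i+u=3$.
\end{ex}

\subsection{The recurrence}

For $i,j\in\Z$, let $V(i,j)$ be the total weight of the $\sigma\in\cV$ with
$f(\sigma)=i$ and $\ell(\sigma)=j$. The sum converges in $R$, since an involution of
length $n$ contributes a multiple of $x^{n-i-j}$.

\begin{prop}\label{prop:rec}
The function $V$ is the only function $\Z^2\to R$ that vanishes when
$\min(i,j)\le0$ and satisfies, for all $i,j\ge0$,
\begin{equation}\label{eq:rec}
\sum_{\alpha,\beta\ge0}\chi_\alpha\chi_\beta
\bigl(V(i+1-\alpha,\,j+1-\beta)-V(i+\alpha,\,j+\beta)\bigr)=\sum_{k\ge0}\chi_k .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:insert}, the total weight of the involutions with
$(f(\sigma),\ell(\sigma),u(\sigma))=(i+u,j+u,u)$ is the same for all $u\ge1$. Lowering
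the three parameters by $k\ge0$, we see that
\begin{equation}\label{eq:tail}
\text{the involutions with $u(\sigma)>k$ contribute $V(i-k,j-k)$ to $V(i,j)$.}
\end{equation}
Now apply Lemma~\ref{lem:insert} with $u=1$. Use \eqref{eq:tail} with $k=1$ to count
the involutions $\widehat\tau$, and with $k=\alpha+\beta-1$ to discard the $\tau$ that
are not admissible. This gives
\begin{multline*}
V(i+1,j+1)-V(i,j)\\
=\sum_{k\ge0}\chi_k+\sum_{\substack{\alpha,\beta\ge0\\ \alpha+\beta\ge1}}\chi_\alpha\chi_\beta
\bigl(V(i+\alpha,j+\beta)-V(i+1-\beta,j+1-\alpha)\bigr),
\end{multline*}
where the first sum comes from the identities. Exchanging $\alpha$ and $\beta$ in the
last term yields \eqref{eq:rec}, the left-hand side above being the term
$\alpha=\beta=0$.

Let $E$ be the difference of two solutions, and suppose that $x^N$ divides all its
values. Then \eqref{eq:rec} gives $E(i+1,j+1)\equiv E(i,j)\pmod{x^{N+1}}$ for
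$i,j\ge0$. As $E$ vanishes on the axes, $x^{N+1}$ divides all its values. By
induction on $N$, $E=0$.
\end{proof}

\section{Reduction to walks on the half-line}\label{sec:reduce}

\begin{prop}\label{prop:VS}
For all $i,j\in\Z$,
\[
V(i,j)=\sum_{1\le h\le i}\ \sum_{1\le h'\le j}G(h,h').
\]
\end{prop}

\begin{proof}
Denote the right-hand side by $S(i,j)$. It is symmetric and vanishes when
$\min(i,j)\le0$. Let $i\ge0$ and $j\in\Z$, and sum equation \eqref{eq:first} for
$G(i+1,h')$ over $1\le h'\le j$. The weight $\chi_k$ occurs in $p(i+1-h)$ exactly when
$i+1-k<h\le i+k$, so
\[
S(i+1,j)-S(i,j)=[i<j]+\sum_{k\ge1}\chi_k\bigl(S(i+k,j)-S(i+1-k,j)\bigr).
\]
This identity and its mirror image read
\begin{align}
\sum_{\alpha\ge0}\chi_\alpha\bigl(S(i+1-\alpha,j)-S(i+\alpha,j)\bigr)&=[i<j]
&&(i\ge0,\ j\in\Z),\label{eq:row}\\
\sum_{\beta\ge0}\chi_\beta\bigl(S(i,j+1-\beta)-S(i,j+\beta)\bigr)&=[j<i]
&&(j\ge0,\ i\in\Z).\label{eq:col}
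\end{align}
Now let $i,j\ge0$, put $S$ in place of $V$ in the left-hand side of \eqref{eq:rec},
and subtract and add $S(i+\alpha,j+1-\beta)$ inside the parentheses. Summing the first
difference over $\alpha$ by \eqref{eq:row}, and the second over $\beta$ by
\eqref{eq:col}, we obtain
\[
\sum_{\beta\ge0}\chi_\beta\,[\beta\le j-i]+\sum_{\alpha\ge0}\chi_\alpha\,[\alpha>j-i]
=\sum_{k\ge0}\chi_k .
\]
Hence $S=V$ by Proposition~\ref{prop:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
Initial and final fixed points belong to no occurrence of $2143$, and adding or
removing them changes neither $r$, nor $\bar r$, nor the weight. So the total weight
in the statement is a series $C(i,j)$ independent of $a$ and $b$. Since $f=a+r$ and
$\ell=b+\bar r$, we have $V(i,j)=\sum_{1\le h\le i}\sum_{1\le h'\le j}C(h,h')$ for all
$i,j$. Comparison with Proposition~\ref{prop:VS} gives $C=G$.
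\end{proof}

\section{Solution of the half-line model}\label{sec:solve}

In this section $A=\Q[t,\omega,v,w,\bar v,\bar w]$ and
\begin{equation}\label{eq:chi}
\chi_1=tx,\qquad \chi_k=t\,\omega\,x^k\quad(k\ge2).
\end{equation}

\begin{prop}\label{prop:G}
Let $\kappa=\theta_\omega/(x\,q_\omega)$ and $\varphi(y)=(1-xy)/(1-\theta_\omega y)$. Then
\[
\sum_{i,j\ge1}G(i,j)\,y^iz^j=\kappa\,\varphi(y)\,\varphi(z)\,\frac{yz}{1-yz}.
\]
\end{prop}

\begin{proof}
We compute in $A[y,y^{-1}][[x,z]]$, and we write $\{F\}_+$ for the part of $F$ with
positive powers of $y$. Let $K=1-\sum_{\delta\in\Z}p(\delta)y^\delta$, and let $\Gamma$
be the right-hand side of the statement; it involves only positive powers of $y$ and
$z$. It suffices to show that the coefficients of $\Gamma$ solve \eqref{eq:first}, that
is, that $\{K\Gamma\}_+=yz/(1-yz)$.

By \eqref{eq:chi} and by summing geometric series,
\[
p(\delta)=t(1-\omega)x\,[\delta=0]+\frac{t\omega\,x^{|\delta|+1}}{1-x},
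\qquad
\sum_{\delta\in\Z}x^{|\delta|}y^\delta=\frac{1-x^2}{(1-xy)(1-x/y)} .
\]
Since $B_\omega=q_\omega(1+x^2)-t\omega x(1+x)$, it follows that
\[
K=q_\omega-\frac{t\omega x(1+x)}{(1-xy)(1-x/y)}
=\frac{B_\omega-x\,q_\omega\,(y+1/y)}{(1-xy)(1-x/y)} .
\]
By \eqref{eq:theta}, the last numerator multiplied by $\kappa$ is
$1+\theta_\omega^2-\theta_\omega(y+1/y)=(1-\theta_\omega y)(1-\theta_\omega/y)$.
Therefore $\kappa K=1/\bigl(\varphi(y)\varphi(1/y)\bigr)$, and
\[
K\Gamma=\frac{\varphi(z)}{\varphi(1/y)}\cdot\frac{yz}{1-yz}.
\]
For every $k\ge0$ we have $\bigl\{y^{-k}\frac{yz}{1-yz}\bigr\}_+=z^k\frac{yz}{1-yz}$.
So taking the positive part replaces $1/y$ by $z$ in the first factor, which then
becomes $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma\in\cV$ have length $n$, and let $a,i,b,j$ be the values of
$a(\sigma),r(\sigma),b(\sigma),\bar r(\sigma)$. Its first and last runs have lengths
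$a+i$ and $b+j$, so by \eqref{eq:chi}
\[
t^{\des\sigma}\omega^{\pk\sigma}x^n=t\,\omega^{[a+i\ge2]}\,x^{a+i+b+j}\,\wt(\sigma).
\]
Here $\omega^{[a+i\ge2]}=\omega+(1-\omega)[a=0][i=1]$. Applying
Theorem~\ref{thm:walks} and summing over $a$ and $b$, we find that the left-hand side
of Theorem~\ref{thm:main} equals
\[
\frac{t}{1-x\bar v}\Bigl((1-\omega)\,xw\sum_{j\ge1}G(1,j)(x\bar w)^j
+\frac{\omega}{1-xv}\sum_{i,j\ge1}G(i,j)(xw)^i(x\bar w)^j\Bigr).
\]
Proposition~\ref{prop:G} gives the second sum, and its coefficient of $y$ gives
$\sum_jG(1,j)z^j=\kappa\,z\,\varphi(z)$. The expression above is therefore
\[
\frac{t\,\kappa\,x^2w\bar w\,\varphi(x\bar w)}{1-x\bar v}
\Bigl(1-\omega+\frac{\omega\,\varphi(xw)}{(1-xv)(1-w\bar wx^2)}\Bigr).
\]
By the definitions of $\kappa$ and $\varphi$, this is the stated formula.
\end{proof}

\section{Runs on \texorpdfstring{$I_n(3412)$}{In(3412)}}\label{sec:3412}

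Encode an involution $\pi$ by the word whose $k$-th letter is $U$ if $\pi(k)>k$, $H$ if
$\pi(k)=k$, and $D$ if $\pi(k)<k$, and read these letters as steps $+1$, $0$ and $-1$.
We use the following known fact \cite[Section~3]{BBCS}: this encoding is a bijection
from $I_n(3412)$ to the Motzkin paths of length $n$, and the ascents of $\pi$ are the
positions of the factors $HU$, $HH$, $DU$ and $DH$.

\begin{proof}[Proof of Corollary~\ref{cor:3412}]
As in \cite[Remark~2.2]{Ca}, cut the path in the middle of each of these factors. The
pieces correspond to the decreasing runs of $\pi$. Each piece begins with $U$ or $H$
and ends with $H$ or $D$, and inside it only $D$ can follow $H$ or $D$. So it is
$U^eHD^g$ with $e,g\ge0$, or $U^eD^g$ with $e,g\ge1$. Conversely, a concatenation of
such pieces is cut exactly at the junctions.

There is one piece of length $k$ with $e-g=\delta$ if $|\delta|<k$, and none
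otherwise. Moreover, a piece attains its lowest height at one of its ends. Raising all
heights by $1$, we identify the involutions whose decreasing runs have lengths
$k_1,\dots,k_s$ with the sequences $1=h_0,h_1,\dots,h_s=1$ of positive integers such
that $|h_c-h_{c-1}|<k_c$ for $1\le c\le s$.

For $s\ge2$, the first and last conditions say that $h_1\le k_1$ and
$h_{s-1}\le k_s$. Give $\pi$ the weight $\chi_{k_2}\cdots\chi_{k_{s-1}}$. Then the
involutions with $s\ge2$, $k_1=i$ and $k_s=j$ have total weight
$\sum_{h\le i}\sum_{h'\le j}G(h,h')$, which is $V(i,j)$ by
Proposition~\ref{prop:VS}. Taking $\chi_k=\xi_kx^k$ with independent indeterminates
$\xi_1,\xi_2,\dots$ proves the corollary for involutions with at least two runs. On
each side exactly one involution has a single run.
\end{proof}

\begin{rem}
The order of the inner runs cannot be preserved. The only element of $I_6(2143)$ with
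increasing runs of lengths $1,1,2,2$ is $532416$, whereas $124365$ and $126453$ both
belong to $I_6(3412)$ and have decreasing runs of these lengths.
\end{rem}

\end{document}
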